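\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{{\rm Id}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\sta}{{\mathrm P(\cc^d)}}
\newcommand{\inv}{{\nu_{inv}}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

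\begin{document}
\title[Rough and discontinuous observables of Quantum Trajectories]{Limit theorems for rough and discontinuous observables of Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The state of a repeatedly measured quantum system is a Markov chain on a projective space. Assuming purification and irreducibility, Benoist, Fatras and Pellegrini proved a Functional Central Limit Theorem, a Law of Iterated Logarithm and a Moderate Deviation Principle for its H\"older observables. They also showed that the Law of Large Numbers can fail for an indicator function. Under the same assumptions, we extend their theorems to every modulus of continuity $\omega$ such that $\int_0\omega(t)\,t^{-1}|\log t|^{-1/2}\d t<\infty$, and we show that this condition is necessary for each of the three. We then allow jumps along arbitrary semialgebraic sets. The theorems hold for all such observables if and only if the trajectory almost surely reaches the Zariski closure of the support of the invariant measure. In that case the convergence to equilibrium is exponential and a Donsker theorem holds, both uniformly over semialgebraic sets of bounded complexity. No regularity of the invariant measure is required.
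\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a quantum system is monitored through a sequence of identical probes, each recorded outcome updates its state. The resulting Markov chain $(\hat x_n)$ is called a quantum trajectory. Many natural statistics of this chain are discontinuous functions of the state. Examples are the fraction of time during which the fidelity with a target exceeds a threshold, the time during which one level is the most populated, and the histogram of an expectation value $\langle x_n,Hx_n\rangle$.

Classical Markov chain theory treats bounded measurable observables through convergence in total variation. It is not available here, because quantum trajectories need not be $\varphi$-irreducible \cite[Proposition~8.1]{BFP}. Their ergodic theory rests instead on the purification phenomenon of Maassen and K\"ummerer \cite{MK}. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} deduced from purification and irreducibility that there is a unique invariant measure $\inv$, approached exponentially fast in Wasserstein distance. Invariant measures in the absence of purification are classified in \cite{BPS}.

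The work closest to ours is \cite{BFP}, which studies the sums
$$S_n(g)=\sum_{i=0}^{n-1}g(\hat x_i).$$
It establishes a Law of Large Numbers (LLN) for continuous $g$, extending \cite{KM}. For H\"older $g$ it establishes a Functional Central Limit Theorem (FCLT), a Law of Iterated Logarithm (LIL) and a Moderate Deviation Principle (MDP). Benoist, Hautec\oe ur and Pellegrini \cite{BHP} later obtained a spectral gap, Berry--Esseen bounds and a restricted large deviation principle, again for H\"older functions. The LLN for continuous functions was extended to imperfect measurements in \cite{ABBP}. For discontinuous observables in this generality, the only result we know of is negative: by \cite[Proposition~8.2]{BFP}, the LLN can fail for the indicator of a two point set.

In this article we find the exact modulus of continuity that the FCLT, the LIL and the MDP require. We also show that, for observables with jumps along semialgebraic sets, the mechanism behind that counterexample is the only obstruction to the four theorems.

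\bigskip
Let $\mu$ be a Borel measure on $M_d(\cc)\setminus\{0\}$ with $\int\|v\|^2\d\mu(v)<\infty$ and $\int v^*v\,\d\mu(v)=\id$. For $\hat x\in\sta$ we write $x$ for a unit representative, $\pi_{\hat x}$ for the orthogonal projector onto $\cc x$, and $v\cdot\hat x$ for the class of $vx$ when $vx\neq0$. The chain has kernel
$$\Pi g(\hat x)=\int g(v\cdot\hat x)\,\|vx\|^2\d\mu(v).$$
Our only assumptions on $\mu$ are those of \cite{BFP}, recalled in Section~\ref{sec:prelim}. Let $Z$ be the smallest real algebraic subset of $\sta$ containing $\supp\inv$, and let
$$\tau=\inf\{n\geq0:\hat x_n\in Z\}.$$
We call an initial measure \emph{admissible} if $\tau$ is almost surely finite. Every initial measure is admissible unless the matrices in $\supp\mu$ preserve a nonempty proper algebraic set.

First, in Section~\ref{sec:conv}, we show that an initial measure $\nu$ is admissible if and only if, for each $k$, there are $C>0$ and $\lambda<1$ with
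\begin{equation}\label{eq:intro}
\sup_{A\in\cC_k}\Big|\frac1m\sum_{r=0}^{m-1}\nu\Pi^{n+r}(A)-\inv(A)\Big|\leq C\lambda^n .
\end{equation}
Here $m$ is the period and $\cC_k$ is the class of sets described by $k$ polynomial inequalities of degree at most $k$.

Second, in Sections~\ref{sec:poisson} and~\ref{sec:limit}, we prove our main result, Theorem~\ref{thm:main}. Suppose that $g$ has modulus of continuity $\omega$ on each piece of a finite semialgebraic partition, and that
\begin{equation}\label{eq:D}
\int_0^{1/2}\frac{\omega(t)}{t\sqrt{\log(1/t)}}\,\d t<\infty .
\end{equation}
Then the LLN, FCLT, LIL and MDP hold for every admissible initial measure. If there is only one piece, they hold for every initial measure. For a measure that is not admissible, all four fail for $g=\one_Z$. When $\omega(t)=|\log t|^{-\alpha}$ near $0$, Condition~\eqref{eq:D} means $\alpha>1/2$.

Third, in Section~\ref{sec:donsker}, we show that the Central Limit Theorem is uniform over $\cC_k$ and that, for admissible $\nu$,
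$$\pp_\nu\Big(\sup_{A\in\cC_k}\big|\tfrac1nS_n(\one_A)-\inv(A)\big|>u\Big)\leq Ce^{-cnu^2}.$$
This covers in particular the empirical distribution functions of all the expectation values $\langle x_n,Hx_n\rangle$ simultaneously.

Finally, in Section~\ref{sec:example}, we give a qubit model with four outcomes for which the FCLT, the LIL and the MDP all fail for some function of modulus $\omega$, whenever the integral in \eqref{eq:D} diverges.

\medskip
The main new ingredient is \eqref{eq:intro}. One usually passes from Lipschitz functions to an indicator $\one_A$ by bounding the invariant measure of neighborhoods of $\partial A$. For i.i.d.\ products of invertible matrices, bounds of this kind come from moment and strong irreducibility assumptions (see \cite{BQ}). No such bound holds in our setting. Indeed, any probability measure on $\sta$ is the invariant measure of some quantum trajectory: measure in a basis, then prepare a fresh state with the prescribed law. Instead we bound the probability that a polynomial separates two likely values of $\hat x_n$ given the first $n$ outcomes. The relevant quantity is submultiplicative, because linear changes of variables preserve the degree.

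This use of submultiplicativity is modeled on the treatment of exterior powers in \cite{BFPP}. The result is in the spirit of the theorem of Dubins and Freedman \cite{DF} on random monotone maps of an interval. Dependence coefficients defined through half-lines were studied in \cite{DP}. The passage from Lipschitz functions to \eqref{eq:D} uses known ideas, namely the condition of Maxwell and Woodroofe \cite{MW} and the maximal inequalities of \cite{PU,PUW}; see \cite{DMPU,Cu} for the MDP and the LIL under conditions of that type. The Maxwell--Woodroofe condition is known to be optimal among general stationary sequences \cite{PU}. Section~\ref{sec:example} gives optimality for a prescribed uniform modulus and one fixed quantum trajectory.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Measurement process and known results}
Let $V_1,V_2,\dots$ be the successive outcomes and $W_n=V_n\cdots V_1$. Under $\pp_\nu$, the law of $(\hat x_0,V_1,\dots,V_n)$ is $\|v_n\cdots v_1x\|^2\d\nu(\hat x)\d\mu^{\otimes n}$, and $\hat x_n=W_n\cdot\hat x_0$. We write $\pp_{\hat x}$ when $\nu=\delta_{\hat x}$. Let $\Gamma$ be the semigroup generated by $\supp\mu$ and $\id$, and let $\mu_n$ be the image of $\mu^{\otimes n}$ by the product map. Then $\mu_n$ is carried by $\Gamma$, and
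$$\Pi^ng(\hat x)=\int g(W\cdot\hat x)\|Wx\|^2\d\mu_n(W),\qquad \int W^*W\d\mu_n=\id,\qquad\int\|W\|^2\d\mu_n\leq d.$$
An expression containing a factor $\|Wx\|$ is understood to be zero when $Wx=0$.

We use the metric $d(\hat x,\hat y)=\|x\wedge y\|=\|\pi_{\hat x}-\pi_{\hat y}\|$, with open balls $B(\hat x,\delta)$. It satisfies
\begin{equation}\label{eq:wedge}
\|Wx\|\,\|Wy\|\,d(W\cdot\hat x,W\cdot\hat y)\leq\|\wedge^2W\|\,d(\hat x,\hat y).
\end{equation}
Observables are real valued, and $\|g\|_Y=\sup_Y|g|$. The constants $C,c>0$ and $\lambda\in(0,1)$ may change from line to line. They never depend on $n$ or on the initial measure.

The following two assumptions are in force throughout.

\smallskip
\noindent\textbf{(Pur)} If a nonzero orthogonal projector $\pi$ satisfies $\pi W^*W\pi\propto\pi$ for $\mu_n$-almost every $W$ and every $n$, then $\rank\pi=1$.

\smallskip
\noindent\textbf{(Erg)} Among the nonzero $\Gamma$-invariant subspaces of $\cc^d$, exactly one is minimal. We call it $E$.

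\begin{thm}[\cite{BFPP,BFP}]\label{thm:known}
The kernel $\Pi$ has a unique invariant probability measure $\inv$. The matrix $\rho=\int\pi_{\hat x}\,\d\inv(\hat x)$ has range $E$ and satisfies $\int v\rho v^*\d\mu(v)=\rho$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item There is $m\geq1$ such that, with $\Pib=\frac1m\sum_{r=0}^{m-1}\Pi^r$, every $1$-Lipschitz function $f$ satisfies $\|\Pi^n\Pib f-\inv(f)\|_\infty\leq C\lambda^n$.
\item $\int\|\wedge^2W\|\,\d\mu_n(W)\leq C\lambda^n$.
\item If the event $O$ depends only on $(V_n)_{n\geq1}$, then $\hat x\mapsto\pp_{\hat x}(O)$ is $2$-Lipschitz.
\end{enumerate}
\end{thm}

Item (a) is \cite[Theorem~1.1]{BFPP} and Item (c) follows from \cite[Lemma~3.4]{BFP}. Item (b) comes from \cite[Section~3]{BFPP}: the integral is submultiplicative in $n$, and it tends to zero by \cite[Proposition~2.2]{BFPP}. From now on $\bar g=g-\inv(g)$ and $K=\supp\inv$. Since $\rho$ has range $E$, the lines in $K$ span $E$.

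\subsection{Semialgebraic sets}
We refer to \cite{BCR} for real algebraic geometry. For $k\geq1$, let $\cP_k$ be the finite dimensional space of functions on $\sta$ that are real polynomials of degree at most $k$ in the real and imaginary parts of the entries of $\pi_{\hat x}$. Since $\tr\pi_{\hat x}=1$, the polynomial can be chosen homogeneous of degree $k$. Hence, for $P\in\cP_k$ and $W\in M_d(\cc)$, the function
$$P_W(\hat x)=\|Wx\|^{2k}P(W\cdot\hat x)$$
belongs to $\cP_k$. We have $(P_W)_{W'}=P_{WW'}$.

Let $\cC_k$ be the class of Boolean combinations of at most $k$ sets $\{P>0\}$ with $P\in\cP_k$, and let $\cC_0=\{\emptyset,\sta\}$. The semialgebraic sets are the elements of $\bigcup_k\cC_k$. The algebraic sets are the sets $\{P=0\}$. They are the closed sets of a Noetherian topology, the Zariski topology, and $Z$ is the closure of $K$ in it. In particular $Z\subset\mathrm P(E)$.

\begin{lem}\label{lem:inv}
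Let $W\in\Gamma$ and $Wx\neq0$. If $\hat x\in K$ then $W\cdot\hat x\in K$, and if $\hat x\in Z$ then $W\cdot\hat x\in Z$.
\end{lem}
\begin{proof}
We may assume $W=v\in\supp\mu$. Let $\hat x\in K$ and let $U$ be an open neighborhood of $v\cdot\hat x$. In the formula $\inv(U)=\iint\one_U(w\cdot\hat y)\|wy\|^2\d\mu(w)\d\inv(\hat y)$, the integrand is positive near $(v,\hat x)$. Thus $\inv(U)>0$, which proves the first claim. Consequently, if $P$ vanishes on $K$, then $P_v$ vanishes on $K$, and therefore on $Z$. This is the second claim.
\end{proof}

\begin{rem}
If $v\in\supp\mu$ is invertible, the decreasing sequence of algebraic sets $v^n\cdot Z$ stabilizes, so $v\cdot Z=Z$. Hence, when all the elements of $\supp\mu$ are invertible, $\nu$ is admissible if and only if $\nu(Z)=1$. When the invertible elements generate a Zariski dense subgroup of $PGL_d(\cc)$, viewed as a real algebraic group, we get $Z=\sta$ and every $\nu$ is admissible. In the counterexample of \cite[Proposition~8.2]{BFP}, the set $Z$ has two points and the observable is $\one_Z$.
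\end{rem}

\subsection{Observables}
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A function $f$ has modulus $\omega$ if $|f(\hat x)-f(\hat y)|\leq\omega(d(\hat x,\hat y))$. Such a function, defined on a subset, extends to $\sta$ with the same modulus by the formula $\inf_{\hat y}[f(\hat y)+\omega(d(\cdot,\hat y))]$.

Let $\cA_k^\omega$ be the space of functions
\begin{equation}\label{eq:mix}
g(\hat x)=\int f_s(\hat x)\one_{A_s}(\hat x)\,\d\sigma(s),
\end{equation}
where $\sigma$ is a finite positive measure on some measurable space, $A_s\in\cC_k$, $|f_s|\leq1$, each $f_s$ has modulus $\omega$, and both factors are jointly measurable in $(s,\hat x)$. The space $\cA_0^\omega$ consists of the functions whose modulus is a multiple of $\omega$. The union of the spaces $\cA_k^\omega$ contains:
\begin{itemize}
\item every function that has modulus $C\omega$ on each piece of a finite semialgebraic partition;
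\item every function $\varphi\circ u$ with $u$ semialgebraic and $\varphi:\rr\to\rr$ of bounded variation, and so every bounded semialgebraic function.
\end{itemize}
For the second point, reduce to monotone $\varphi$ and integrate the indicators of the superlevel sets. They lie in a single class $\cC_k$ by the Tarski--Seidenberg theorem.

For $\omega(t)=t$ we write $\cA_k$, and we let $\|g\|_k$ be the infimum of the mass of $\sigma$ over all representations \eqref{eq:mix}.

\begin{lem}\label{lem:algebra}
For $k,n\geq0$ and $g,g'\in\cA_k$, we have $\|gg'\|_{2k}\leq2\|g\|_k\|g'\|_k$ and $\|\Pi^ng\|_{2k}\leq3d\|g\|_k$.
\end{lem}
\begin{proof}
The first bound follows by multiplying the representations. For the second, let $f$ be $1$-Lipschitz with $|f|\leq1$, and put $F(\hat x)=\|Wx\|^2f(W\cdot\hat x)$. Then $|F|\leq\|W\|^2$. If $\|Wx\|\leq\|Wy\|$, Equation~\eqref{eq:wedge} gives
$$|F(\hat x)-F(\hat y)|\leq\big|\|Wx\|^2-\|Wy\|^2\big|+\|\wedge^2W\|\,d(\hat x,\hat y)\leq3\|W\|^2d(\hat x,\hat y).$$
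If $k\geq1$ and $A\in\cC_k$, the set $\{\hat x:Wx\neq0,\ W\cdot\hat x\in A\}$ belongs to $\cC_{k+1}\subset\cC_{2k}$. If $k=0$ we keep the set $A$. In both cases $\Pi^ng$ has a representation with measure $3\|W\|^2\d\mu_n(W)\d\sigma(s)$.
\end{proof}

\section{Convergence on semialgebraic sets}\label{sec:conv}

The aim of this section is the following theorem.

\begin{thm}\label{thm:conv}
For every $k$ there are $C>0$ and $\lambda<1$ such that, for every admissible $\nu$, every $g\in\cA_k$ and every $n\geq0$,
$$|\nu\Pi^n\Pib g-\inv(g)|\leq C\lambda^n\|g\|_k .$$
\end{thm}

Taking $g=\one_A$ gives \eqref{eq:intro}. If $\nu$ is not admissible, then $\nu\Pi^n(Z)\leq\pp_\nu(\tau<\infty)<1=\inv(Z)$, so \eqref{eq:intro} fails as soon as $Z\in\cC_k$.

In this section $|W|$ denotes the operator norm of the restriction of $W$ to $E$.

\subsection{Separation by polynomials}
We begin by showing that a polynomial of bounded degree cannot separate points in all the small balls of $Z$ centered on $K$.

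\begin{lem}\label{lem:ball}
For every $k\geq1$ there is $\delta\in(0,1]$ with the following property. For every $P\in\cP_k$ and $G\in M_d(\cc)$, there is $\hat a\in K$ such that $\|Ga\|\geq\delta|G|$ and $\one_{\{P>0\}}$ is constant on $Z\cap B(\hat a,\delta)$.
\end{lem}
\begin{proof}
It suffices to treat $|G|=1$. Suppose that, for each $j$, a pair $(P_j,G_j)$ with $|G_j|=1$ violates the property for $\delta=1/j$. Along a subsequence, $G_j|_E$ converges to a nonzero map $G$. Let $Z_1,\dots,Z_r$ be the irreducible components of $Z$. Since $K$ spans $E$, the function $\hat x\mapsto\|Gx\|^2$ is not identically zero on one of them, say $Z_1$.

Along a further subsequence, one of two cases occurs. In the first, every $P_j$ vanishes on $Z_1$, and we put $P=1$. In the second, $P_j/\|P_j\|_{Z_1}$ converges uniformly on $Z_1$ to the restriction of some $P\in\cP_k$ with $\|P\|_{Z_1}=1$. In both cases the set
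$$O=\{\hat x\in Z\setminus(Z_2\cup\dots\cup Z_r):\ Gx\neq0,\ P(\hat x)\neq0\}$$
is Zariski open in $Z$. It is nonempty, being the intersection of three nonempty Zariski open subsets of the irreducible set $Z_1$. As $K$ is Zariski dense in $Z$, we can pick $\hat a\in K\cap O$.

For small $\delta>0$, the set $Z\cap B(\hat a,\delta)$ is contained in $Z_1$, and $|P-P(\hat a)|\leq|P(\hat a)|/2$ on it. Thus, for large $j$, the function $\one_{\{P_j>0\}}$ is constant on this set and $\|G_ja\|\geq\|Ga\|/2>0$. This contradicts the choice of $(P_j,G_j)$.
\end{proof}

For $A\subset\sta$, $P\in\cP_k$ and $W\in M_d(\cc)$, define, with $\sup\emptyset=0$,
\begin{align*}
s(W,A)&=\sup\{\|Wx\|:\ \hat x\in Z,\ Wx\neq0,\ W\cdot\hat x\in A\},\\
\kappa(W,P)&=s(W,\{P>0\})\;s(W,\{P\leq0\}).
\end{align*}
The function $\kappa$ is semialgebraic, hence Borel, and $\kappa(W,P)\leq|W|^2$. It plays for the sign of $P$ the role that $\|\wedge^2W\|$ plays for the distance in \eqref{eq:wedge}: for $\hat x,\hat y\in Z$,
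\begin{equation}\label{eq:cut}
\|Wx\|\,\|Wy\|\,\big|\one_{\{P>0\}}(W\cdot\hat x)-\one_{\{P>0\}}(W\cdot\hat y)\big|\leq\kappa(W,P).
\end{equation}

\begin{prop}\label{prop:cut}
For every $k\geq1$ there are $C>0$ and $\lambda<1$ such that
$$u_n:=\sup_{P\in\cP_k}\int\kappa(W,P)\,\d\mu_n(W)\leq C\lambda^n .$$
\end{prop}
\begin{proof}
\emph{Step 1: submultiplicativity.} Let $G,W\in\Gamma$ and $\hat x\in Z$ with $GWx\neq0$. Then $\hat y=W\cdot\hat x$ belongs to $Z$ by Lemma~\ref{lem:inv}. Moreover $\|GWx\|=\|Gy\|\,\|Wx\|$, and $P(G\cdot\hat y)$ has the sign of $P_G(\hat y)$. Therefore
\begin{equation}\label{eq:sub}
\kappa(GW,P)\leq\kappa(G,P)\,\kappa(W,P_G).
\end{equation}
Integrating first in $W$ and then in $G$ gives $u_{n+l}\leq u_nu_l$. Since $u_n\leq d$, it suffices to find one $n$ with $u_n<1$.

\smallskip
\emph{Step 2: reversed products.} Let $t(W)=\tr(W\rho W^*)$, and let $\beta$ be the smallest nonzero eigenvalue of $\rho$. Then
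$$\beta|W|^2\leq t(W)\leq|W|^2,\qquad\int t(Gv)\,\d\mu(v)=t(G),\qquad t(\id)=1.$$
Hence there is a probability measure $\qq$ on sequences under which $(v_1,\dots,v_n)$ has law $t(G_n)\d\mu^{\otimes n}$, where $G_n=v_1\cdots v_n$. Let $(\mathcal F_n)$ be the natural filtration. Given $\mathcal F_n$, the product $v_{n+1}\cdots v_{n+l}$ has law $t(G_nW)\d\mu_l(W)/t(G_n)$.

Fix $P\in\cP_k$ and put $R_n=\kappa(G_n,P)/t(G_n)$. Using \eqref{eq:sub} for the last inequality, we have
\begin{equation}\label{eq:R}
\ee_\qq(R_n)=\int\kappa(W,P)\d\mu_n(W),\qquad R_n\leq\beta^{-1},\qquad\ee_\qq(R_{n+l}|\mathcal F_n)\leq d\,R_n .
\end{equation}

\smallskip
\emph{Step 3: $R_n$ becomes small with probability bounded below.} We claim that there are $N\geq1$ and $p>0$, independent of $P$ and $n$, such that
\begin{equation}\label{eq:claim}
\qq\big(R_{n+N}\leq\tfrac1{2d}\,\big|\,\mathcal F_n\big)\geq p.
\end{equation}
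Let $\delta$ be given by Lemma~\ref{lem:ball}, and put $\eta=\beta\delta^3/(8d)\leq\delta/4$. Condition on $G_n=G$, and let $\hat a\in K$ be the point that the lemma associates with $(P_G,G)$. Let
$$\mathcal W=\{W\in\Gamma:\ |W|>0,\ |(\id-\pi_{\hat a})W|\leq\eta|W|\}.$$

Take $W\in\mathcal W$. One of the sets $\{P_G>0\}$ and $\{P_G\leq0\}$ is disjoint from $Z\cap B(\hat a,\delta)$. If $\hat x\in Z$ and $W\cdot\hat x$ belongs to that set, then $d(W\cdot\hat x,\hat a)\geq\delta$, so
$$\delta\|Wx\|\leq\|(\id-\pi_{\hat a})Wx\|\leq\eta|W|.$$
Thus $\kappa(W,P_G)\leq\eta\delta^{-1}|W|^2$. On the other hand,
$$|GW|\geq\|Ga\|\,|\pi_{\hat a}W|-\eta|G||W|\geq\big(\delta(1-\eta)-\eta\big)|G||W|\geq\tfrac\delta2|G||W|.$$
With \eqref{eq:sub}, these two bounds give
$$\frac{\kappa(GW,P)}{t(GW)}\leq\frac{4\eta}{\beta\delta^3}=\frac1{2d}\qquad\text{and}\qquad\frac{t(GW)}{t(G)}\geq\frac{\beta\delta^2}4\,t(W).$$
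The law of $W_N$ under $\pp_\inv$ is $t(W)\d\mu_N(W)$. So the probability in \eqref{eq:claim} is at least $\frac14\beta\delta^2\,\pp_\inv(W_N\in\mathcal W)$.

To bound the latter, note that $|(\id-\pi_{W\cdot\hat x})W|\leq\|\wedge^2W\|/\|Wx\|$. Since $\inv$ is carried by $\mathrm P(E)$, Theorem~\ref{thm:known}(b) gives
$$\ee_\inv\Big(\frac{|(\id-\pi_{\hat x_N})W_N|}{|W_N|}\Big)\leq\int\|\wedge^2W\|\,\d\mu_N(W)\leq C\lambda^N .$$
If the ratio in this expectation is at most $\eta/2$ and $\hat x_N\in B(\hat a,\eta/2)$, then $W_N\in\mathcal W$. By Markov's inequality,
$$\pp_\inv(W_N\in\mathcal W)\geq\inf_{\hat b\in K}\inv\big(B(\hat b,\eta/2)\big)-2C\lambda^N/\eta .$$
The infimum is positive, as one sees by covering $K$ with finitely many balls of radius $\eta/4$ centered on $K$. Taking $N$ large proves \eqref{eq:claim}.

\smallskip
\emph{Step 4: conclusion.} Let $T$ be the first $n$ with $R_n\leq\frac1{2d}$. By \eqref{eq:claim}, $\qq(T>jN)\leq(1-p)^j$. Conditioning on $\mathcal F_n$ on each event $\{T=n\}$ and using \eqref{eq:R}, we get
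$$\ee_\qq(R_{jN})\leq\tfrac12+\beta^{-1}(1-p)^j.$$
This bound does not depend on $P$, so $u_{jN}<1$ for large $j$.
\end{proof}

\subsection{Entrance time in $Z$}

\begin{prop}\label{prop:tau}
For every initial measure $\nu$, we have $\pp_\nu(n<\tau<\infty)\leq C\lambda^n$.
\end{prop}
\begin{proof}
Choose $k$ such that $Z$ is the common zero set of $I=\{P\in\cP_k:P|_Z=0\}$. For $W\in\Gamma$, Lemma~\ref{lem:inv} shows that $L_W:P\mapsto P_W$ is an endomorphism of $I$. We have $L_{W_n}=L_{V_1}\cdots L_{V_n}$, so the range of $L_{W_n}$ decreases with $n$. Moreover, $\hat x_n\in Z$ if and only if every element of this range vanishes at $\hat x_0$.

Let $r$ be the smallest integer such that $\pp_\inv(\rank L_{W_N}=r)>0$ for some $N\geq1$, and fix such an $N$. Let $O_n$ be the event that $\rank L_{W_j}\neq r$ for some $j\geq n$. Outside $O_n$ the range is constant from time $n$ on. Therefore $\{n<\tau<\infty\}\subset O_n$ almost surely.

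The function $b(\hat x)=\pp_{\hat x}(\rank L_{W_N}\leq r)$ is Lipschitz by Theorem~\ref{thm:known}(c), and $\inv(b)>0$. By Theorem~\ref{thm:known}(a), there are $l$ and $p>0$ with $\Pi^l\Pib b\geq p$ everywhere. The rank of a product is at most that of each factor. Hence, with $N'=l+m+N$, we have $\pp_{\hat x}(\rank L_{W_{N'}}\leq r)\geq p$ for every $\hat x$. The Markov property then gives $\pp_{\hat x}(\rank L_{W_{jN'}}>r)\leq(1-p)^j$. Under $\pp_\inv$ the rank is never smaller than $r$, so $\pp_\inv(O_n)\leq C\lambda^n$.

Finally, $o_n(\hat y)=\pp_{\hat y}(O_n)$ is $2$-Lipschitz, so $\nu\Pi^n\Pib o_n\leq C\lambda^n$. For $n\leq j<n+m$, the Markov property at time $j$ gives $\pp_\nu(2n+m<\tau<\infty)\leq\nu\Pi^jo_n$. Averaging over $j$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
By \eqref{eq:mix} we may assume that $g=f\one_A$, where $f$ is $1$-Lipschitz, $|f|\leq1$, and $A$ is a Boolean combination of $\{P_1>0\},\dots,\{P_k>0\}$.

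Fix a basis of $E$ made of unit representatives of points of $K$. For a matrix $W$, let $z=z(W)$ be the first basis vector that maximizes $\|Wz\|$. Then $|W|\leq C\|Wz\|$. For $\hat x\in Z$, Equations~\eqref{eq:wedge} and~\eqref{eq:cut} give
$$\|Wx\|^2\,|g(W\cdot\hat x)-g(W\cdot\hat z)|\leq C\Big(\|\wedge^2W\|+\sum_{i=1}^k\kappa(W,P_i)\Big).$$
Define
$$H_n=\int_{|W|>0}g(W\cdot\hat z(W))\,W^*W\,\d\mu_n(W),\qquad q_n(\hat x)=\langle x,H_nx\rangle .$$
Theorem~\ref{thm:known}(b) and Proposition~\ref{prop:cut} yield $\|\Pi^ng-q_n\|_Z\leq C\lambda^n$. In particular $|\inv(g)-\inv(q_n)|\leq C\lambda^n$. Since $-\id\leq H_n\leq\id$, the function $q_n$ is $2$-Lipschitz. As $Z$ is invariant, Theorem~\ref{thm:known}(a) gives
$$\|\Pi^{n+l}\Pib g-\inv(g)\|_Z\leq C\lambda^n+C\lambda^l .$$
Taking $l\in\{n,n+1\}$ proves the theorem for measures carried by $Z$.

For admissible $\nu$, apply this bound and the strong Markov property on the event $\{\tau\leq n/2\}$. The complementary event has exponentially small probability by Proposition~\ref{prop:tau}.\qed

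\section{Poisson equation and deviation bounds}\label{sec:poisson}

We treat two situations together: either $Y=Z$ and $k$ is arbitrary, or $Y=\sta$ and $k=0$. In both, the chain does not leave $Y$. By Theorem~\ref{thm:conv} or Theorem~\ref{thm:known}(a),
\begin{equation}\label{eq:decay}
\|\Pi^n\Pib\bar g\|_Y\leq C\lambda^n\|g\|_k,\qquad g\in\cA_k .
\end{equation}
For a bounded Borel function $g$ on $Y$, let
$$\mathcal N(g)=\|g\|_Y+\sum_{n\geq0}\frac{\|\Pi^n\Pib g\|_Y}{\sqrt{n+1}} .$$
We use the norm $\|\xi\|_{\psi_2}=\inf\{b>0:\ee\, e^{\xi^2/b^2}\leq2\}$. The next lemma is a Markov chain version of an inequality of Peligrad, Utev and Wu \cite{PUW}. We include a proof because we need it from every starting point.

\begin{lem}\label{lem:max}
For every initial measure $\nu$ carried by $Y$, we have $\big\|\max_{i\leq n}|S_i(g)|\big\|_{\psi_2}\leq C\sqrt n\,\mathcal N(g)$. Consequently, for $u>0$ and $s\in\rr$,
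\begin{equation}\label{eq:hoeffding}
\pp_\nu\Big(\max_{i\leq n}|S_i(g)|>u\Big)\leq2e^{-cu^2/(n\mathcal N(g)^2)},\qquad\ee_\nu\big(e^{sS_n(g)}\big)\leq2e^{Cns^2\mathcal N(g)^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $g_j=2^{-j}\sum_{i<2^j}\Pi^ig$. Since $2^j\|g_j\|_Y\leq2m\|g\|_Y+\sum_{i<2^j}\|\Pi^i\Pib g\|_Y$, we have $\sum_j2^{j/2}\|g_j\|_Y\leq C\mathcal N(g)$. Choose $J$ with $2^{J-1}\leq n<2^J$ and write
$$g=g_J+\frac12\sum_{j<J}\big(g_j-\Pi^{2^j}g_j\big).$$
The contribution of $g_J$ is at most $n\|g_J\|_Y\leq\sqrt n\,2^{J/2}\|g_J\|_Y$.

For $j<J$ put $l=2^j\leq n$. Up to an error of at most $2l\|g_j\|_Y\leq2\sqrt{nl}\,\|g_j\|_Y$, the sum $S_i(g_j-\Pi^lg_j)$ equals
$$\sum_{a<i}\big(g_j(\hat x_{a+l})-\Pi^lg_j(\hat x_a)\big).$$
Split this sum according to the residue of $a$ modulo $l$. We obtain $l$ martingales, each with at most $2n/l$ increments bounded by $2\|g_j\|_Y$. By the maximal Azuma--Hoeffding inequality, the maximum of the absolute value of each has $\psi_2$ norm at most $C\sqrt{n/l}\,\|g_j\|_Y$. The total contribution of the index $j$ is thus at most $C\sqrt n\,2^{j/2}\|g_j\|_Y$. It remains to sum over $j$.
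\end{proof}

For $g\in\cA_k$ we use a martingale approximation, as in \cite[Section~4]{BFP}. The conditional variance is now discontinuous, and we control it with Lemma~\ref{lem:algebra}.

\begin{prop}\label{prop:poisson}
Let $\|g\|_k\leq1$. There is a Borel function $\tilde g$ on $Y$ with $(\id-\Pi)\tilde g=\bar g$ and $\|\tilde g\|_Y\leq C$. With $h=\Pi\tilde g^2-(\Pi\tilde g)^2$ and $\gamma_g^2=\inv(h)$, we have
\begin{equation}\label{eq:h}
\mathcal N(\bar h)\leq C,\qquad\gamma_g^2\leq C\,\inv(|g|).
\end{equation}
Moreover, for every $\nu$ carried by $Y$ and every $u>0$,
\begin{equation}\label{eq:bernstein}
\pp_\nu\Big(\max_{i\leq n}|S_i(\bar g)|>u\Big)\leq C\exp\Big(-\frac{cu^2}{n\gamma_g^2+n^{3/4}+u}\Big)+Ce^{-c\sqrt n}.
\end{equation}
The constants depend only on $\mu$ and $k$.
\end{prop}
\begin{proof}
For $n\geq1$ put
$$\tilde g_n=\frac1m\sum_{r<m}\sum_{i<r}\Pi^i\bar g+\sum_{i<n}\Pi^i\Pib\bar g .$$
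Then $(\id-\Pi)\tilde g_n=\bar g-\Pi^n\Pib\bar g$. By \eqref{eq:decay}, $\tilde g_n$ converges on $Y$ to a solution $\tilde g$, with $\|\tilde g\|_Y\leq C$ and $\|\tilde g-\tilde g_n\|_Y\leq C\lambda^n$.

Let $h_n=\Pi\tilde g_n^2-(\Pi\tilde g_n)^2$. Then $\|h-h_n\|_Y\leq C\lambda^n$, and Lemma~\ref{lem:algebra} gives $\|h_n\|_{8k}\leq Cn^2$. Applying \eqref{eq:decay} to $h_n$, with $8k$ in place of $k$, we get $\|\Pi^n\Pib\bar h\|_Y\leq Cn^2\lambda^n$. Hence $\mathcal N(\bar h)\leq C$. By invariance of $\inv$,
$$\gamma_g^2=\inv\big(\tilde g^2-(\Pi\tilde g)^2\big)=\inv\big(\bar g\,(\tilde g+\Pi\tilde g)\big)\leq C\,\inv(|g|).$$

The martingale $M_n=\sum_{i=1}^n\big(\tilde g(\hat x_i)-\Pi\tilde g(\hat x_{i-1})\big)$ and its predictable quadratic variation satisfy
\begin{equation}\label{eq:mart}
|M_n-M_{n-1}|\leq C,\qquad|S_n(\bar g)-M_n|\leq C,\qquad\langle M\rangle_n=n\gamma_g^2+S_n(\bar h).
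\end{equation}
By \eqref{eq:hoeffding}, $\langle M\rangle_n\leq n\gamma_g^2+n^{3/4}$ outside an event of probability at most $2e^{-c\sqrt n}$. Freedman's inequality \cite{Fr} states that, for increments bounded by $b$,
$$\pp\Big(\max_{i\leq n}|M_i|\geq u,\ \langle M\rangle_n\leq w\Big)\leq2e^{-u^2/(2w+2bu)}.$$
This gives \eqref{eq:bernstein} for $u$ larger than a constant. For smaller $u$ it holds after enlarging $C$.
\end{proof}

\section{The four limit theorems}\label{sec:limit}

We call a positive sequence $(a_n)$ \emph{moderate} if $a_n/\sqrt n\to\infty$ and $a_n/n\to0$. We extend $n\mapsto S_n(\bar g)$ to real times by linear interpolation.

\begin{thm}\label{thm:main}
Assume \textbf{(Pur)} and \textbf{(Erg)}. Let $\omega$ be a modulus satisfying \eqref{eq:D}, let $g\in\cA_k^\omega$, and let $\nu$ be an initial measure. If $k\geq1$, assume that $\nu$ is admissible. Then
$$\gamma_g^2=\lim_{n\to\infty}\tfrac1n\ee_\inv\big(S_n(\bar g)^2\big)$$
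exists and is finite, and the following statements hold under $\pp_\nu$.
\begin{enumerate}[label=(\arabic*)]
\item \emph{(LLN)} Almost surely, $S_n(g)/n\to\inv(g)$.
\item \emph{(FCLT)} The process $\big(S_{nt}(\bar g)/\sqrt n\big)_{t\in[0,1]}$ converges in law in $C([0,1])$ to $\gamma_g$ times a standard Brownian motion.
\item \emph{(LIL)} Almost surely, $\displaystyle\limsup_{n\to\infty}\frac{\pm S_n(\bar g)}{\sqrt{2n\log\log n}}=\gamma_g$.
\item \emph{(MDP)} For every moderate sequence $(a_n)$ and every $z\in\rr$,
$$\lim_{n\to\infty}\frac n{a_n^2}\log\ee_\nu\exp\Big(z\frac{a_n}nS_n(\bar g)\Big)=\frac{z^2\gamma_g^2}2,$$
uniformly over the allowed measures $\nu$. The sequence $S_n(\bar g)/a_n$ satisfies a large deviation principle with speed $a_n^2/n$ and rate function $y\mapsto\sup_z(yz-z^2\gamma_g^2/2)$.
\end{enumerate}
Conversely, if $\nu$ is not admissible, each of the four statements fails for $g=\one_Z$.
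\end{thm}

\begin{proof}
If $\nu$ is not admissible and $g=\one_Z$, then with positive probability $S_n(\bar g)=-n$ for all $n$. This contradicts each of the four statements.

We turn to the direct part. Item (1) follows from Item (3). By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, Item (4) reduces to
\begin{equation}\label{eq:laplace}
\log\ee_\nu\big(e^{sS_n(\bar g)}\big)=ns^2\big(\gamma_g^2/2+o(1)\big)\quad\text{whenever }s=s_n\to0\text{ and }ns^2\to\infty,
\end{equation}
uniformly in $\nu$. Let $Y=\sta$ if $k=0$, and $Y=Z$ otherwise. In Steps 1 and 2 we assume $\nu(Y)=1$.

\smallskip
\emph{Step 1: the case $g\in\cA_k$.} We may assume $\|g\|_k\leq1$. By \eqref{eq:mart}, the number $\gamma_g^2$ of Proposition~\ref{prop:poisson} is the limit in the statement. By \eqref{eq:hoeffding}, \eqref{eq:h} and the Borel--Cantelli lemma, $\langle M\rangle_n/n\to\gamma_g^2$ almost surely. If $\gamma_g>0$, a martingale with bounded increments and this property satisfies the FCLT \cite[Chapter~4]{HH} and the LIL \cite{St}. Items (2) and (3) then follow from \eqref{eq:mart}. If $\gamma_g=0$, Equation~\eqref{eq:bernstein} with $u=n^{2/5}$ shows that $\max_{i\leq n}|S_i(\bar g)|=O(n^{2/5})$ almost surely, which gives both items again.

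Since the increments of $M$ are bounded, the conditional expectation of $e^{s(M_i-M_{i-1})}$ given the past is $\exp(s^2h(\hat x_{i-1})/2+O(|s|^3))$. For fixed $b\in\rr$, this and \eqref{eq:hoeffding} give, in the regime of \eqref{eq:laplace},
$$\ee_\nu\big(e^{bsM_n-b^2s^2\langle M\rangle_n/2}\big)=e^{o(ns^2)},\qquad\ee_\nu\big(e^{bs^2\langle M\rangle_n}\big)\leq e^{ns^2(b\gamma_g^2+o(1))}.$$
For conjugate exponents $p,q>1$, H\"older's inequality gives
\begin{align*}
\ee_\nu\big(e^{sM_n}\big)&\leq\ee_\nu\big(e^{psM_n-p^2s^2\langle M\rangle_n/2}\big)^{1/p}\,\ee_\nu\big(e^{pqs^2\langle M\rangle_n/2}\big)^{1/q},\\
\ee_\nu\big(e^{sM_n/p-s^2\langle M\rangle_n/(2p^2)}\big)&\leq\ee_\nu\big(e^{sM_n}\big)^{1/p}\,\ee_\nu\big(e^{-qs^2\langle M\rangle_n/(2p^2)}\big)^{1/q}.
\end{align*}
So $(ns^2)^{-1}\log\ee_\nu(e^{sM_n})$ lies between $\gamma_g^2/(2p)+o(1)$ and $p\gamma_g^2/2+o(1)$, uniformly in $\nu$. Letting $p\downarrow1$ proves \eqref{eq:laplace}.

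\smallskip
\emph{Step 2: general modulus.} Here the constants may depend on $g$ and $\omega$. Let $f$ have modulus $\omega$, with $|f|\leq1$. For $t\in(0,1]$ put
$$f^{t}(\hat x)=\inf_{\hat y}\Big(f(\hat y)+\frac{\omega(t)}t\,d(\hat x,\hat y)\Big).$$
This function is $\omega(t)/t$-Lipschitz and $|f^t|\leq1$. By concavity, $\omega(r)\leq\omega(t)+r\omega(t)/t$ for all $r\geq0$, so $|f-f^t|\leq\omega(t)$. Replace $f_s$ by $f_s^t$ in \eqref{eq:mix}. Since $\omega(t)/t\geq\omega(1)>0$, we obtain $g^t\in\cA_k$ with
$$\|g-g^t\|_\infty\leq C\omega(t),\qquad\|g^t\|_k\leq C\omega(t)/t .$$

Let $r^t=g-g^t-\inv(g-g^t)$, and fix $\lambda$ as in \eqref{eq:decay}. Approximating $g$ by $g^{\lambda^n}$ gives $\|\Pi^n\Pib\bar g\|_Y\leq C\omega(\lambda^n)$. If $\lambda^n\leq t$, then \eqref{eq:decay} and concavity also give
$$\|\Pi^n\Pib g^t-\inv(g^t)\|_Y\leq C\lambda^n\omega(t)/t\leq C\omega(\lambda^n).$$
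Since $\|r^t\|_\infty\leq C\omega(t)$, we conclude that $\|\Pi^n\Pib r^t\|_Y\leq C\min(\omega(t),\omega(\lambda^n))$ for all $n$ and $t$. Condition~\eqref{eq:D} is equivalent to $\sum_{n\geq1}\omega(\lambda^n)/\sqrt n<\infty$. By dominated convergence,
$$\mathcal N(r^t)\to0\quad\text{as }t\to0 .$$

By Lemma~\ref{lem:max}, $n^{-1/2}\max_{i\leq n}|S_i(r^t)|$ therefore tends to zero in $L^2$ as $t\to0$, uniformly in $n$, both under $\pp_\nu$ and under $\pp_\inv$. Hence the limit $\gamma_g$ exists and equals $\lim_{t\to0}\gamma_{g^t}<\infty$, and Item (2) passes from $g^t$ to $g$.

The first bound in \eqref{eq:hoeffding} and the Borel--Cantelli lemma along $n=2^j$ give
$$\limsup_{n\to\infty}\frac{|S_n(r^t)|}{\sqrt{n\log\log n}}\leq C\mathcal N(r^t)\quad\text{almost surely}.$$
So Item (3) passes to $g$ as well.

Finally, apply H\"older's inequality to the decompositions $\bar g=\overline{g^t}+r^t$ and $\overline{g^t}/p=\bar g/p-r^t/p$. With the second bound in \eqref{eq:hoeffding}, this gives
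$$\frac{\gamma_{g^t}^2}{2p}-Cq\,\mathcal N(r^t)^2+o(1)\leq\frac{\log\ee_\nu(e^{sS_n(\bar g)})}{ns^2}\leq\frac{p\gamma_{g^t}^2}2+Cq\,\mathcal N(r^t)^2+o(1).$$
Letting $n\to\infty$, then $t\to0$, then $p\downarrow1$ proves \eqref{eq:laplace}.

\smallskip
\emph{Step 3: admissible initial measures.} Let $S_n'=\sum_{i<n}\bar g(\hat x_{\tau+i})$. Then $|S_n(\bar g)-S_n'|\leq2\tau\|\bar g\|_\infty$ for all $n$. By the strong Markov property, Steps 1 and 2 apply to $S_n'$, conditionally on the past up to time $\tau$. Items (2) and (3) follow because $\tau$ is finite. By Proposition~\ref{prop:tau}, $\ee_\nu(e^{\pm2s\tau\|\bar g\|_\infty})\to1$ as $s\to0$, uniformly over admissible $\nu$. Since \eqref{eq:laplace} is uniform over starting points in $Z$, it extends to these measures.
\end{proof}

\section{Uniform Central Limit Theorem}\label{sec:donsker}

We now consider all the sets of $\cC_k$ at once. Write $\GG_n(f)=S_n(\bar f)/\sqrt n$ and $\GG_n(A)=\GG_n(\one_A)$. As in \cite{VW}, probabilities involving suprema, and convergence in law in $\ell^\infty(\cC_k)$, are understood in the sense of outer measure.

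\begin{thm}\label{thm:donsker}
Let $k\geq1$ and let $\nu$ be admissible. Under $\pp_\nu$, the process $(\GG_n(A))_{A\in\cC_k}$ converges in law in $\ell^\infty(\cC_k)$ to a tight centered Gaussian process. Moreover, there are $C,c>0$, depending only on $\mu$ and $k$, such that for all $n\geq1$ and $u>0$,
\begin{equation}\label{eq:dkw}
\pp_\nu\Big(\sup_{A\in\cC_k}|\GG_n(A)|>u\Big)\leq Ce^{-cu^2}.
\end{equation}
\end{thm}

The proof is by chaining with brackets, in the manner of \cite{AP}. We need polynomially many brackets, of bounded complexity, for a measure $\inv$ that may be arbitrary. The next lemma provides them by Clarkson's random sampling argument \cite{Cl}; see \cite{BKMS} for a similar statement about half-spaces.

\begin{lem}\label{lem:brackets}
There are $k'$ and $C$, depending only on $k$ and $d$, with the following property. For each $\epsilon\in(0,1]$ there is a family of at most $C\epsilon^{-C}$ pairs $(A',D)$ of sets in $\cC_{k'}$, with $\inv(D)\leq\epsilon$, such that every $A\in\cC_k$ satisfies $A\triangle A'\subset D$ for one of these pairs.
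\end{lem}
\begin{proof}
It suffices to treat the sets $A=\{P>0\}$ with $P\in\cP_k$. For a Boolean combination, use accuracy $\epsilon/k$, take the same combination of the sets $A'$, and take the union of the sets $D$.

Let $N=\dim\cP_k$ and $l=\max(k,2N)$. The class $\cC_l$ is a Vapnik--Chervonenkis class \cite[Section~2.6]{VW}. The Vapnik--Chervonenkis inequality, applied to an i.i.d.\ sample from $\inv$, gives a set $F$ of at most $C\epsilon^{-3}$ points that meets every $D\in\cC_l$ with $\inv(D)>\epsilon$. Adding $N$ points, we may assume that no nonzero element of $\cP_k$ vanishes on $F$.

Given $P$, consider the cone of those $Q\in\cP_k$ such that, at each point of $F$, $Q\geq0$ if $P\geq0$, and $Q\leq0$ if $P\leq0$. This cone is polyhedral, contains $P$, and contains no line. By Carath\'eodory's theorem, $P=\sum_{i\leq j}c_iQ_i$ with $0\leq j\leq N$, where $c_i>0$ and the $Q_i$ are normalized generators of extreme rays. Each extreme ray lies on a line defined by $N-1$ equations $Q(\hat y)=0$ with $\hat y\in F$. So the $Q_i$ belong to a set of at most $2|F|^{N-1}$ elements that does not depend on $P$. Put
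$$A'=\bigcup_i\{Q_i>0\},\qquad D=A'\cap\bigcup_i\{Q_i<0\}.$$
Then $A'\setminus D\subset A\subset A'$. The set $D$ belongs to $\cC_l$ and misses $F$, so $\inv(D)\leq\epsilon$. At most $(1+2|F|^{N-1})^N$ pairs arise in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:donsker}]
Suppose first that $\nu(Z)=1$. For $A\in\cC_k$ and $j\geq0$, choose a pair $(A_j,D_j)$ given by Lemma~\ref{lem:brackets} with $\epsilon=2^{-j}$. With $J=\lceil\log_2n\rceil$, we have
\begin{equation}\label{eq:last}
|\GG_n(A)-\GG_n(A_J)|\leq|\GG_n(D_J)|+2n^{-1/2}.
\end{equation}
As $A$ varies, the functions $\one_{A_{j+1}}-\one_{A_j}$ and $\one_{D_j}$ form a set of cardinality at most $C2^{Cj}$. Each such function $f$ satisfies $\|f\|_{k'}\leq2$ and, by \eqref{eq:h}, $\gamma_f^2\leq C2^{-j}$.

Let $j\leq J$ and $1\leq u\leq n^{1/8}$. Apply \eqref{eq:bernstein} to $f$ at the level $u2^{-j/16}\sqrt n$. Since $2^j\leq2n$, the denominator there is at most $Cn2^{-j/4}$. Hence
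$$\pp_\nu\big(|\GG_n(f)|>u2^{-j/16}\big)\leq Ce^{-cu^22^{j/8}}+Ce^{-c\sqrt n}.$$
Sum these bounds over $f$ and over $i\leq j\leq J$, and use \eqref{eq:last}. For $i\leq J$ we obtain
\begin{equation}\label{eq:chain}
\pp_\nu\Big(\sup_A|\GG_n(A)-\GG_n(A_i)|>Cu2^{-i/16}\Big)\leq C\sum_{j\geq i}2^{Cj}e^{-cu^22^{j/8}}+Cn^Ce^{-c\sqrt n}.
\end{equation}

Take $u=1$, let $n\to\infty$, and then let $i\to\infty$. Since $A_i$ takes finitely many values, this gives asymptotic tightness by the finite partition criterion \cite[Theorem~1.5.6]{VW}. The finite dimensional marginals converge to centered Gaussian laws by Theorem~\ref{thm:main} and the Cram\'er--Wold device. Convergence in law follows from \cite[Theorem~1.5.4]{VW}.

For $1\leq u\leq n^{1/8}$, the bound \eqref{eq:dkw} follows from \eqref{eq:chain} with $i=0$ and from \eqref{eq:hoeffding} applied to the finitely many sets $A_0$. For $u>n^{1/8}$, Equations~\eqref{eq:last} and~\eqref{eq:hoeffding} bound the probability by $Cn^Ce^{-cu^2}$, and the factor $n^C$ is absorbed by changing the constants. For $u<1$ there is nothing to prove.

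For a general admissible $\nu$, shifting the trajectory by $\tau$ changes each $\GG_n(A)$ by at most $\tau/\sqrt n$. This does not affect the convergence in law. In \eqref{eq:dkw} only the range $u\leq\sqrt n$ matters, and there Proposition~\ref{prop:tau} gives $\pp_\nu(\tau>u\sqrt n/2)\leq Ce^{-cu^2}$.
\end{proof}

\section{A rotated Keep-Switch example}\label{sec:example}

We show that \eqref{eq:D} cannot be weakened. We compose Keep-Switch matrices, as in \cite[Section~8]{BFP}, with a unitary chosen by a fair coin. For $\varepsilon=\pm1$, let
$$A_1=\frac1{\sqrt{901}}\begin{pmatrix}30&0\\0&1\end{pmatrix},\quad A_2=\frac1{\sqrt{901}}\begin{pmatrix}0&30\\1&0\end{pmatrix},\quad U_\varepsilon=\frac1{\sqrt5}\begin{pmatrix}1&-2\\2\varepsilon&\varepsilon\end{pmatrix},$$
and let $\mu=\frac12\sum_{\varepsilon,i}\delta_{U_\varepsilon A_i}$. Then $\int v^*v\,\d\mu=\id$. Assumption \textbf{(Pur)} holds because $A_1^*A_1$ is not scalar. A line invariant under $U_1A_1$ and $U_{-1}A_1$ would be invariant under $U_{-1}U_1^{-1}=\operatorname{diag}(1,-1)$. It would thus be a coordinate axis, but neither axis is invariant under $U_1A_1$. So \textbf{(Erg)} holds with $E=\cc^2$.

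\begin{thm}\label{thm:sharp}
Let $\omega$ be a modulus for which the integral in \eqref{eq:D} diverges. There is a function $g$ on $\mathrm P(\cc^2)$, with modulus $\omega$ and $\inv(g)=0$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\liminf_n\pp_\inv(S_n(g)\geq M\sqrt n)\geq1/4$ for every $M>0$;
\item $\frac n{a_n^2}\log\pp_\inv(S_n(g)\geq a_n)\to0$ for every moderate sequence $(a_n)$;
\item $\limsup_n|S_n(g)|/\sqrt{n\log\log n}=\infty$, $\pp_\inv$-almost surely.
\end{enumerate}
In particular the FCLT, the MDP and the LIL all fail, whatever finite value is given to $\gamma_g$.
\end{thm}

\begin{proof}
\emph{Reading the coins from the state.} In the coordinate $z=x_2/x_1$, the matrix $U_\varepsilon A_i$ acts by
$$z\mapsto\varepsilon\,\frac{2+w}{1-2w},\qquad w=\frac z{30}\ \text{ if }i=1,\qquad w=\frac1{30z}\ \text{ if }i=2 .$$
Let $I=\{z\in\rr:3/2\leq|z|\leq3\}$. For $z\in I$, we have $|w|\in[\frac1{20},\frac1{10}]$ if $i=1$, and $|w|\in[\frac1{90},\frac1{45}]$ if $i=2$. In both cases $(2+w)/(1-2w)\in[3/2,3]$. So the four maps send $I$ onto four disjoint compact subsets of $I$.

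By Theorem~\ref{thm:known}(a) applied to the distance to $I$, we have $K\subset I$. By Lemma~\ref{lem:inv} and the invariance of $\inv$, the set $K$ is the disjoint union of the four compact sets $v\cdot K$. Define $T:K\to K$ as the action of $v^{-1}$ on $v\cdot K$, and let $e=\sign z$ on $K$. Both maps are Lipschitz. Hence there is $\theta\in(0,1)$ such that, for $\hat x,\hat y\in K$ and $j\geq0$,
\begin{equation}\label{eq:sep}
e(T^j\hat x)\neq e(T^j\hat y)\quad\Longrightarrow\quad d(\hat x,\hat y)\geq\theta^{j+1}.
\end{equation}
Under $\pp_\inv$ we have $T\hat x_n=\hat x_{n-1}$. So the formula $\varepsilon_{n-j}=e(T^j\hat x_n)$ defines a stationary sequence $(\varepsilon_j)_{j\in\mathbb Z}$. For $n\geq1$, $\varepsilon_n$ is the coin used at step $n$. By stationarity, all the $\varepsilon_j$ are independent fair signs.

\smallskip
\emph{The observable.} For $i\geq0$, let
$$w_i=\omega\big(\theta^{2^{i+1}}\big),\qquad b_i=\min\Big(\frac{w_i-w_{i+1}}2,\,2^{-i/2}\Big).$$
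The divergence of the integral means that $\sum_i2^{i/2}w_i=\infty$. Since $w_i=\sum_{l\geq i}(w_l-w_{l+1})$, exchanging the sums gives $\sum_i2^{i/2}(w_i-w_{i+1})=\infty$. Therefore $\sum_i2^{i/2}b_i=\infty$. With $\sign0=0$, define on $K$
$$\varphi_i=\sign\Big(\sum_{2^i\leq j<2^{i+1}}e\circ T^j\Big),\qquad g=\sum_{i\geq0}b_i\varphi_i,\qquad g_l=\sum_{i\leq l}b_i\varphi_i .$$
If $i$ is the first index with $\varphi_i(\hat x)\neq\varphi_i(\hat y)$, then \eqref{eq:sep} gives
$$|g(\hat x)-g(\hat y)|\leq2\sum_{l\geq i}b_l\leq w_i\leq\omega(d(\hat x,\hat y)).$$
So $g$ extends to $\mathrm P(\cc^2)$ with modulus $\omega$. Likewise each $g_l$ extends to a Lipschitz function. On $K$ these functions are odd in the signs, so they are centered.

Theorem~\ref{thm:main} applies to $g_l$. By the Cauchy--Schwarz and Khintchine inequalities,
$$\gamma_{g_l}\geq\lim_{n\to\infty}\frac1n\ee_\inv\Big(S_n(g_l)\sum_{j=0}^{n-1}\varepsilon_j\Big)=\sum_{i\leq l}b_i\,\ee_\inv|\varepsilon_1+\dots+\varepsilon_{2^i}|\geq c\sum_{i\leq l}2^{i/2}b_i .$$
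Thus $\gamma_{g_l}\to\infty$ as $l\to\infty$.

\smallskip
\emph{Items (1) and (2).} Both $S_n(g_l)$ and $S_n(g-g_l)$ are odd nondecreasing functions of the independent signs. By Harris's inequality \cite{Ha}, increasing events are positively correlated. Hence, for every $u$,
$$\pp_\inv(S_n(g)\geq u)\geq\pp_\inv\big(S_n(g_l)\geq u,\ S_n(g-g_l)\geq0\big)\geq\tfrac12\,\pp_\inv(S_n(g_l)\geq u).$$
Apply the Central Limit Theorem, respectively the MDP, to $g_l$, and let $l\to\infty$. This proves Items (1) and (2).

\smallskip
\emph{Item (3).} Since $b_i\leq2^{-i/2}$, replacing all the signs $\varepsilon_j$ with $j<n$ by $1$ changes the series for $g(\hat x_{n+l})$ by at most $C(l+1)^{-1/2}$. So there is a function $\xi_n$ of $\varepsilon_n,\dots,\varepsilon_{2n-1}$ with
$$|S_{2n}(g)-S_n(g)-\xi_n|\leq C\sqrt n .$$
Fix $M>0$ and take $a_n=M\sqrt{n\log\log n}$. By Item (2) and stationarity, $\pp_\inv(\xi_n\geq a_n-C\sqrt n)\geq1/\log n$ for large $n$. Along $n=2^j$ these events are independent and their probabilities are not summable. Therefore, almost surely, $S_{2n}(g)-S_n(g)\geq a_n-2C\sqrt n$ for infinitely many $n$. Since $M$ is arbitrary, Item (3) follows.
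\end{proof}

\end{document}
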